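\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\underline{d}}

\begin{document}

\title{Smooth complete intersections of prescribed $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generic complete intersection in characteristic $p$ has invertible Hasse--Witt matrix. We ask which stable ranks of this matrix, or $p$-ranks, occur for smooth complete intersections of a given multidegree $(d_1,\dots,d_c)$ in $\PP^n$. When $d_1+\dots+d_{c-1}\leq n$, we prove that all values from $0$ to the geometric genus occur, for every $p$ and every $d_c$. For an arbitrary multidegree, we realize an explicit interval of values, whose share of all possible values tends to $1$ as $d_c$ grows. We also prove that all $p$-ranks occur in every ample linear system on a smooth projective toric variety. The proofs combine purity of the $p$-rank stratification with a dimension estimate on the discriminant.
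\end{abstract}

\maketitle

\section{Introduction}

A basic problem on varieties in positive characteristic is to decide which invariants of Frobenius occur for the smooth members of a given family. We study it for the $p$-rank of complete intersections.

Let $k$ be an algebraically closed field of characteristic $p>0$. Fix integers $n>c\geq 1$ and a multidegree $\ud=(d_1,\dots,d_c)$ with all $d_i\geq 2$. For a complete intersection $X\subset\PP^n_k$ of multidegree $\ud$, the dimension $p_g$ of $H^{n-c}(X,\OO_X)$ depends only on $n$ and $\ud$. Frobenius acts on this space through the Hasse--Witt matrix. The \emph{$p$-rank} of $X$ is the rank of a high iterate of this action. It lies between $0$ and $p_g$, and for a smooth curve it is the $p$-rank of the Jacobian.

The study of this invariant in families goes back to Koblitz \cite{Ko}, who proved that the generic complete intersection has $p$-rank $p_g$. Illusie \cite{Il} proved that it is ordinary. For curves with no prescribed embedding, all $p$-ranks occur, by Faber and van der Geer \cite{FvdG}; Glass and Pries \cite{GP} proved the same for hyperelliptic curves in odd characteristic. Those arguments use degeneration to stable curves of compact type, which has no direct counterpart for complete intersections. To our knowledge, the existence problem for complete intersections has remained open in general. Our first result solves it whenever the first $c-1$ degrees are those of a Fano variety.

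\begin{theorem}\label{thm:fano}
Assume $d_1+\dots+d_{c-1}\leq n$. Then, for every prime $p$ and every $0\leq r\leq p_g$, there is a smooth complete intersection of multidegree $\ud$ in $\PP^n_k$ with $p$-rank $r$.

More precisely, let $Y$ be a general complete intersection of multidegree $(d_1,\dots,d_{c-1})$. The smooth members of $|\OO_Y(d_c)|$ with $p$-rank $r$ form a non-empty locally closed set of pure codimension $p_g-r$.
\end{theorem}

In dimension one, the theorem reads as follows.

\begin{corollary}\label{cor:curves}
For all $p$ and all $d\geq2$, every $p$-rank from $0$ to the genus occurs for smooth curves of each of the multidegrees $(d)$, $(2,d)$, $(3,d)$ and $(2,2,d)$.
\end{corollary}

Our second result has no hypothesis on the multidegree. Set $e=n-c+1$.

\begin{theorem}\label{thm:general}
Choose integers $1\leq t_i\leq d_i$ for $1\leq i<c$, and set $s=\sum_{i<c}(t_i-1)$. Assume $d_c-s-2\geq e$, and set
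\[
\delta=t_1\cdots t_{c-1}\binom{d_c-s-2}{e}.
\]
Then, for every prime $p$ and every $0\leq j\leq\delta$, there is a smooth complete intersection of multidegree $\ud$ in $\PP^n_k$ with $p$-rank $p_g-j$. In the space of equations, the locus of these varieties has an irreducible component of codimension $j$.
\end{theorem}

\begin{corollary}\label{cor:asymptotic}
The following statements hold for every $p$.
\begin{enumerate}
\item Fix $n$ and $d_1,\dots,d_{c-1}$. There is a constant $C$, independent of $p$ and $d_c$, such that every integer $r$ with $Cp_g/d_c\leq r\leq p_g$ is the $p$-rank of a smooth complete intersection of multidegree $\ud$.
\item If $\max_i d_i\geq 4(n+1)$, the same holds for every integer $r$ with $(1-(4n)^{-n})p_g\leq r\leq p_g$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{thm:fano} applies to other ambient varieties. We record one instance.

\begin{proposition}\label{prop:toric}
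Let $Y$ be a smooth projective toric variety over $k$ of dimension at least $2$, let $L$ be an ample line bundle, and set $N=h^0(Y,\omega_Y\otimes L)$. For every $0\leq r\leq N$, the smooth members of $|L|$ with $p$-rank $r$ form a non-empty locally closed set of pure codimension $N-r$.
\end{proposition}

\begin{remark}\label{rem:limits}
Set $\kappa=d_1+\dots+d_{c-1}-n-1$, so that Theorem \ref{thm:fano} is the case $\kappa<0$. For $\kappa\geq 0$ we do not decide whether the values below $p_g-\delta$ occur. For example, curves of multidegree $(4,d)$ have genus $2d^2+1$, and for $d\geq7$ we obtain the $p$-ranks $r\geq 22d-59$.

When $\kappa>0$, a parameter count gives no reason to expect the smallest values. As $d_c$ grows, $p_g$ has order $d_c^{\,e}$, and it exceeds the number of moduli by a quantity of order $d_c^{\,e-1}$. Thus the lower limit in Corollary \ref{cor:asymptotic}(1) has the best order possible for strata of the expected codimension.
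\end{remark}

Varieties of small $p$-rank are easy to find if singularities are allowed. The difficulty is to show that a given stratum is not contained in the discriminant. By purity, the locus where the $p$-rank drops by at least $j$ has codimension at most $j$. We prove the opposite inequality inside the discriminant. To do so we construct linear spaces of equations, all singular at a given point, along which the $p$-rank must increase. For Theorem \ref{thm:fano}, these spaces consist of multiples of an anticanonical divisor on which Frobenius is not nilpotent. For Theorem \ref{thm:general}, they consist of deformations of points of high multiplicity on a union of linear spaces.

Section \ref{sec:prelim} recalls purity and reduces the results to a dimension estimate. Section \ref{sec:matrix} analyzes the Hasse--Witt matrix of a hypersurface with a multiple point. Theorem \ref{thm:fano} is proved in Section \ref{sec:fano}, and Theorem \ref{thm:general} and Corollary \ref{cor:asymptotic} in Section \ref{sec:general}. Section \ref{sec:toric} treats toric varieties.

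\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Points are $k$-points, and \emph{general} means belonging to a dense open set. We write $\dim_o Z$ for the dimension of $Z$ at a point $o$.

A finite dimensional vector space with a $p$-linear endomorphism $F$ is the direct sum of a subspace on which $F$ is bijective and one on which $F$ is nilpotent. We denote their dimensions by $\sigma$ and $\nu$, and call them the \emph{stable rank} and the \emph{defect}. Both are additive in exact sequences. The fixed vectors of $F$ form an $\F_p$-vector space of dimension $\sigma$. For a projective scheme $X$, the symbols $\sigma(X)$ and $\nu(X)$ refer to Frobenius on $H^{\dim X}(X,\OO_X)$. Thus $\sigma(X)$ is the $p$-rank.

\subsection{The Hasse--Witt operator}\label{sec:HW}
Let $Y$ be a smooth connected projective variety of dimension $e\geq2$ satisfying
\begin{equation}\label{eq:vanishing}
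H^{e-1}(Y,\OO_Y)=H^e(Y,\OO_Y)=0.
\end{equation}
Let $X_f$ be the divisor of a non-zero section $f$ of a line bundle $L$. The sequence $0\to L^{-1}\to\OO_Y\to\OO_{X_f}\to0$ identifies $H^{e-1}(X_f,\OO_{X_f})$ with $H^e(Y,L^{-1})$. Under this identification, Frobenius becomes
\begin{equation}\label{eq:Ff}
F_f(\xi)=f^{p-1}\xi^p.
\end{equation}
We use \eqref{eq:Ff} as the definition of $F_f$ also when $f=0$.

We need one other standard formula, which underlies Fedder's criterion \cite{Fe}. For forms $g_1,\dots,g_c$ on $\PP^n$ of positive degrees with sum $n+1$, set
\begin{equation}\label{eq:hasse}
h(g_1,\dots,g_c)=\text{the coefficient of $(x_0\cdots x_n)^{p-1}$ in $(g_1\cdots g_c)^{p-1}$}.
\end{equation}
If the $g_i$ define a complete intersection $D$, then $H^{n-c}(D,\OO_D)$ is a line. Frobenius is non-zero on it if and only if $h(g_1,\dots,g_c)\neq0$.

\subsection{Purity}
Let $S$ be an irreducible variety, and let $\HH$ be a vector bundle on $S$ with a $p$-linear endomorphism $F$. We regard $\sigma$ and $\nu$ as functions on $S$. Let $G$ be the closed subscheme of the total space of $\HH$ defined by $F(v)=v$.

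The next lemma is well known. For abelian varieties, part (3) is due to Oort \cite{Oo}. We recall the argument by Artin--Schreier equations, for which see also \cite{LV}.

\begin{lemma}\label{lem:purity}
Let $r$ be the largest value of $\sigma$ on $S$, and let $S^\circ=\{\sigma=r\}$.
\begin{enumerate}
\item The sets $\{\sigma\geq j\}$ are open.
\item The zero section is open and closed in $G$, and $G$ is finite over $S^\circ$.
\item The complement of $S^\circ$ is empty or of pure codimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally, $G$ has equations $v=Av^{(p)}$ for a matrix $A$ of functions on $S$. So $G$ is affine and \'etale over $S$, and its zero section is open and closed. Hence the $\F_p$-linearly independent $j$-tuples form an open and closed subscheme $G_j$ of the $j$-fold fiber power of $G$. Its image is $\{\sigma\geq j\}$, which proves (1).

The map $G_r\to S^\circ$ is a $\mathrm{GL}_r(\F_p)$-torsor, over which $G$ becomes constant. This proves (2). As $G_r$ is affine over $S$, so is its quotient $S^\circ$. The complement of a dense open set with affine inclusion has pure codimension one, which proves (3).
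\end{proof}

\subsection{Reduction to a dimension estimate}

\begin{lemma}\label{lem:reduction}
Let $\Delta\subset S$ be closed, let $o\in S$, and set $B=\{\nu\geq\nu(o)\}$. Suppose that an integer $\delta\geq\nu(o)$ satisfies
\[
\dim_o B\leq\dim S-\delta,\qquad \dim_o(B\cap\Delta)<\dim S-\delta.
\]
Then $\nu(o)=\delta$. For $0\leq j\leq\delta$, every irreducible component of $\{\nu\geq j\}$ through $o$ has codimension $j$, has generic defect $j$, and is not contained in $\Delta$.
\end{lemma}

\begin{proof}
Let $Z\subset S$ be closed and irreducible, and let $z\in Z$ be a point whose defect exceeds the generic defect of $Z$. By Lemma \ref{lem:purity}(3), $Z$ contains an irreducible divisor through $z$ with strictly larger generic defect. Repeating this step gives two facts.
\begin{enumerate}
\item[(a)] Every component of $\{\nu\geq j\}$ has codimension at most $j$.
\item[(b)] If $o\in Z$ and $Z$ has generic defect $j'$, then
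\[
\dim_o(Z\cap B)\geq\dim Z-(\nu(o)-j').
\]
\end{enumerate}
By (a) and the first hypothesis, $\nu(o)\geq\delta$, so equality holds. Now let $Z$ be a component of $\{\nu\geq j\}$ through $o$, with generic defect $j'\geq j$. Then
\[
\dim S-\delta\geq\dim_o(Z\cap B)\geq\dim Z-\delta+j'\geq\dim S-\delta+(j'-j).
\]
All these inequalities are therefore equalities. Thus $j'=j$ and $Z$ has codimension $j$. Moreover $\dim_o(Z\cap B)=\dim S-\delta$, so $Z\not\subset\Delta$.
\end{proof}

\section{The Hasse--Witt matrix of a hypersurface with a multiple point}\label{sec:matrix}

\begin{notation}\label{not:matrix}
Fix $e\geq2$ and $0\leq m\leq d$. We identify forms of degree $d$ on $\PP^e$ with polynomials $f=\sum c_wy^w$ of degree at most $d$ in $y_1,\dots,y_e$. The \emph{order} of $f$ is its multiplicity at the origin. For $u\in\Z^e$, write $|u|=u_1+\dots+u_e$.

The space $H=H^e(\PP^e,\OO(-d))$ has a basis of \v{C}ech monomials $\xi_u$, indexed by the $u\in\Z_{>0}^e$ with $|u|<d$. By \eqref{eq:Ff},
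\begin{equation}\label{eq:matrix}
F_f(\xi_u)=\sum_vA_{uv}\xi_v,\qquad A_{uv}=\text{the coefficient of $y^{pu-v}$ in $f^{p-1}$}.
\end{equation}
Let $H_{<m}$ be the span of the $\xi_u$ with $|u|<m$. It is zero for $m=0$, and has dimension $\binom{m-1}{e}$ for $m\geq1$.
\end{notation}

For $m=0$, the next lemma says that the generic Hasse--Witt matrix is invertible. As in the proof of that case by Adolphson and Sperber \cite{AS}, we isolate one monomial of the determinant.

\begin{lemma}\label{lem:generic}
If $f$ has order at least $m$, then $H_{<m}$ is stable under $F_f$, and $F_f$ is nilpotent on it. For a general such $f$, the defect of $F_f$ equals $\dim H_{<m}$.
\end{lemma}

\begin{proof}
If $A_{uv}\neq0$, then $p|u|-|v|\geq(p-1)m$. For $|u|<m$ this gives $|v|<|u|$, which proves the first statement.

It remains to show that $\det(A_{uv})_{|u|,|v|\geq m}$ is a non-zero polynomial in the $c_w$ with $|w|\geq m$. Give $c_w$ the weight $\|w\|^2=\sum w_i^2$. A term in the expansion of the determinant is given by a permutation $\pi$ and, for each $u$, exponents $w_{u,1},\dots,w_{u,p-1}$ such that
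\[
w_{u,1}+\dots+w_{u,p-1}+\pi(u)=pu.
\]
By strict convexity,
\[
\sum_i\|w_{u,i}\|^2+\|\pi(u)\|^2\geq p\|u\|^2,
\]
with equality only if all $p$ vectors equal $u$. Summing over $u$, the term has weight at least $(p-1)\sum_u\|u\|^2$. Exactly one term has this weight, namely $\prod_uc_u^{p-1}$. Hence it does not cancel.
\end{proof}

Let $E_m$ be the span of the monomials $y^u$ with $u\in\Z_{>0}^e$ and $|u|<m$. It has the same dimension as $H_{<m}$.

\begin{proposition}\label{prop:increase}
Let $f_0$ have order at least $m$. Let $z$ be a polynomial of degree at most $d-m+1$ with $z(0)\neq0$. Let $C$ be an irreducible curve, let $o\in C$, and let $t\mapsto g_t$ be a morphism $C\to E_m$ which vanishes at $o$ but not identically. Then the stable rank of $F_{f_0+zg_t}$ is not constant on $C$.
\end{proposition}

\begin{proof}
Order $\Z^e$ first by $|u|$ and then lexicographically. This total order is compatible with addition. Fix $t$ with $g_t\neq0$, set $f=f_0+zg_t$, and let $w$ be the least exponent occurring in $f$. It is also the least exponent occurring in $g_t$, so $w\in\Z_{>0}^e$ and $|w|<m$.

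If $A_{uv}\neq0$, then $pu-v\geq(p-1)w$. For $u<w$ this gives $v<u$, and for $u=w$ it gives $v\leq w$. Also $A_{ww}=c_w^{p-1}\neq0$. So the span of the $\xi_u$ with $u\leq w$ is stable under $F_f$, and $F_f$ is not nilpotent on it. Consequently $H_{<m}$ contains a non-zero fixed vector of $F_f$.

Suppose that the stable rank is constant on $C$. By Lemma \ref{lem:purity}(2), the non-zero fixed vectors form a scheme finite over $C$. Those lying in $H_{<m}$ form a closed subscheme, whose image in $C$ is closed. We have just shown that this image is dense, so it contains $o$. This contradicts the nilpotence of $F_{f_0}$ on $H_{<m}$.
\end{proof}

\section{Smooth divisors on Fano complete intersections}\label{sec:fano}

Let $Y$ be a smooth connected projective variety of dimension $e\geq2$ satisfying \eqref{eq:vanishing}. For an effective anticanonical divisor $D$, the space $H^{e-1}(D,\OO_D)\simeq H^e(Y,\omega_Y)$ is a line.

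\begin{definition}
We call $D$ \emph{split} if Frobenius is non-zero on $H^{e-1}(D,\OO_D)$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $L$ be a very ample line bundle on $Y$, and set $N=h^0(Y,\omega_Y\otimes L)$. Assume:
\begin{enumerate}
\item[(S1)] some split anticanonical divisor has a singular point;
\item[(S2)] every point of $Y$ lies on a split anticanonical divisor, or has dense orbit under the automorphisms of $Y$ that preserve the class of $L$.
\end{enumerate}
Then, for $0\leq r\leq N$, the smooth members of $|L|$ with $p$-rank $r$ form a non-empty locally closed set of pure codimension $N-r$.
\end{proposition}

\begin{proof}
Let $S=H^0(Y,L)$ and $M=\dim S$. Equip the constant bundle with fiber $H^e(Y,L^{-1})$, of rank $N$, with the operators $F_f$. The set $B=\{\sigma=0\}$ is a closed cone. For $P\in Y$, let $\Sigma_P\subset S$ be the subspace of sections vanishing to order at least two at $P$. It has codimension $e+1$. The union $\Delta$ of the $\Sigma_P$ is closed, and the sections outside $\Delta$ are those defining smooth divisors.

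Let $\theta$ be an equation of a split anticanonical divisor $D$, and set
\[
T_\theta=\theta\cdot H^0(Y,\omega_Y\otimes L)\subset S.
\]
This subspace has dimension $N$. If $0\neq f\in T_\theta$, then $D\subset X_f$. The restriction map $H^{e-1}(X_f,\OO_{X_f})\to H^{e-1}(D,\OO_D)$ is surjective, since $e-1$ is the top degree, and it commutes with Frobenius. Thus $\sigma(X_f)\geq1$, and
\begin{equation}\label{eq:test}
B\cap T_\theta=\{0\}.
\end{equation}
In particular $\dim B\leq M-N$.

Set $b(P)=\dim(B\cap\Sigma_P)$. Since $B\cap\Sigma_P$ is a cone, $b(P)$ is its dimension at $0$. Hence $b$ is upper semicontinuous on $Y$. If $P$ is a singular point of a split divisor $D$, then $T_\theta\subset\Sigma_P$, and \eqref{eq:test} gives
\begin{equation}\label{eq:b}
b(P)\leq M-N-e-1.
\end{equation}
By (S1), inequality \eqref{eq:b} holds on a dense open subset of $Y$. Since $b$ is invariant under the automorphisms in (S2), it also holds at every point with dense orbit. Any other point $P$ lies on a split divisor $D$. For such a point, $T_\theta\cap\Sigma_P$ contains the products $\theta g$ with $g(P)=0$, so it has dimension at least $N-1$. Hence $b(P)\leq M-N-e$ everywhere.

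The set of pairs $(f,P)$ with $f\in B\cap\Sigma_P$ therefore has dimension at most
\[
\max\{e+(M-N-e-1),\ (e-1)+(M-N-e)\}=M-N-1.
\]
So $\dim(B\cap\Delta)<M-N$. We apply Lemma \ref{lem:reduction} with $o=0$ and $\delta=N$. Every component of $\{\sigma\leq r\}$ is a cone, and so passes through $o$. The proposition follows.
\end{proof}

\begin{lemma}\label{lem:split}
If $d_1+\dots+d_{c-1}\leq n$, then a general complete intersection $Y\subset\PP^n$ of multidegree $(d_1,\dots,d_{c-1})$ satisfies \eqref{eq:vanishing}, \textup{(S1)} and \textup{(S2)}.
\end{lemma}

\begin{proof}
Set $\iota=n+1-\sum_{i<c}d_i\geq1$. Then $\omega_Y=\OO_Y(-\iota)$, and \eqref{eq:vanishing} holds. For $c=1$, the divisor $x_0\cdots x_n=0$ and its translates give (S1) and (S2). Assume $c\geq2$.

Write $\mathbf f=(f_1,\dots,f_{c-1})$ for the equations of $Y$, and let $\theta$ be a form of degree $\iota$. If $\theta\in(\mathbf f)$, then $(f_1\cdots f_{c-1}\theta)^{p-1}\in(x_0^p,\dots,x_n^p)$, so $h(\mathbf f,\theta)=0$. Hence, when $Y$ is smooth and $h(\mathbf f,\theta)\neq0$, the form $\theta$ cuts out a divisor on $Y$, and this divisor is split.

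Partition $\{0,\dots,n-1\}$ into sets $I_1,\dots,I_c$ of sizes $d_1,\dots,d_{c-1},\iota-1$. Write $x_I=\prod_{i\in I}x_i$.

\emph{Proof of \textup{(S1)}.} Consider the triples $(\mathbf f,\theta,P)$ such that all $c$ forms vanish at $P$ and have linearly dependent differentials there. They form an irreducible variety, because the $c\times n$ matrices of rank less than $c$ do. This variety dominates the space of tuples $\mathbf f$: take for $\theta$ a multiple of a linear form defining a hyperplane tangent to $Y$ at $P$.

The function $h$ is not identically zero on this variety. Indeed, take $f_i=x_{I_i}$ and $\theta=x_{I_c}x_n$, so that $h=1$. Choose $P$ at which $x_n$, two variables from $I_1$, and one variable from each of $I_2,\dots,I_{c-1}$ vanish. This is possible as $c+1\leq n$, and $df_1$ vanishes at $P$. So the dense open subset $h\neq0$ also dominates the space of tuples $\mathbf f$, which gives (S1) for general $Y$.

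\emph{Proof of \textup{(S2)}.} Call $(\mathbf f,P)$ bad if $\mathbf f(P)=0$ and $h(\mathbf f,\theta)=0$ for all $\theta$ with $\theta(P)=0$. The bad pairs form a closed set. As $\PP^n$ is proper, it suffices to find one tuple $\mathbf f$ belonging to no bad pair. Take
\[
f_1=x_{I_1}+x_n^{d_1},\qquad f_i=x_{I_i}\quad(2\leq i<c).
\]
For $\ell=\sum a_ix_i$, expanding \eqref{eq:hasse} gives
\[
h(\mathbf f,x_{I_c}\ell)=\sum_{0\leq j\leq(p-1)/d_1}\gamma_j\,a_{I_1}^{\,j}\,a_n^{\,p-1-d_1j},\qquad\gamma_j\in\F_p,\quad\gamma_0=1,
\]
where $a_{I_1}=\prod_{i\in I_1}a_i$. This polynomial is a product of a power of $a_n$ and factors $a_n^{d_1}-\lambda a_{I_1}$ with $\lambda\neq0$. The latter are irreducible of degree $d_1\geq2$. So its only possible linear factor is $a_n$.

If $(\mathbf f,P)$ were bad, the linear form $\ell\mapsto\ell(P)$ would divide this polynomial. Then $P=(0:\dots:0:1)$. But $f_1$ does not vanish at this point.
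\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano} and Corollary \ref{cor:curves}]
By Lemma \ref{lem:split}, Proposition \ref{prop:criterion} applies to a general $Y$ and $L=\OO_Y(d_c)$. The members of $|L|$ are complete intersections of multidegree $\ud$, and $N=p_g$. The corollary is the case $c=n-1$.
\end{proof}

\section{Smooth complete intersections of arbitrary multidegree}\label{sec:general}

When $d_1+\dots+d_{c-1}>n$, there are no anticanonical divisors to use. We apply Lemma \ref{lem:reduction} instead at a singular complete intersection lying on a union of linear spaces.

\begin{notation}\label{not:general}
Keep the notation of Theorem \ref{thm:general}. Set $d=d_c$ and $m=d-s-1$, so that $\delta=t_1\cdots t_{c-1}\binom{m-1}{e}$. Let $W$ be the vector space of tuples of forms of degrees $\ud$. Let $S\subset W$ be the open set of tuples defining a complete intersection, and $\Delta\subset S$ the closed set where it is singular. The spaces $H^{e-1}(X,\OO_X)$ form a vector bundle $\HH$ of rank $p_g$ on $S$, with a $p$-linear Frobenius.

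Choose linear forms $\ell_{ij}$ in general position, for $i<c$ and $1\leq j\leq d_i$. Set $f_i=\prod_j\ell_{ij}$, and let $Y_0$ be the scheme $f_1=\dots=f_{c-1}=0$. A \emph{stratum} is a non-empty linear space defined by equations $\ell_{ij}=0$, with at least one $j$ for each $i$. The strata of dimension $e$ are the components of $Y_0$.

For $a\in A=\prod_{i<c}\{1,\dots,t_i\}$, let $\Lambda_a$ be the component defined by the $\ell_{i,a_i}$. Choose a point $P_a\in\Lambda_a$ at which no other $\ell_{ij}$ vanishes, and set
\[
\Pi_a=\prod_{i<c}\ \prod_{j\leq t_i,\ j\neq a_i}\ell_{ij}.
\]
This form has degree $s$. It is non-zero at $P_a$, and it vanishes on $\Lambda_b$ for all $b\in A\setminus\{a\}$.
\end{notation}

\begin{lemma}\label{lem:base}
Let $U$ be the space of forms $f$ of degree $d$ such that $f|_{\Lambda_a}$ has multiplicity at least $m$ at $P_a$ for all $a\in A$. For a general $f\in U$, the tuple $o=(f_1,\dots,f_{c-1},f)$ lies in $S$, and $\nu(o)\leq\delta$.
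\end{lemma}

\begin{proof}
We first determine the restriction of $U$ to a stratum $\Lambda$. Let $g$ be a form of degree $d$ on $\Lambda$. If $\Lambda=\Lambda_b$ with $b\in A$, assume that $g$ has multiplicity at least $m$ at $P_b$. We claim that $g$ extends to an element of $U$.

Start with any extension to $\PP^n$. For each $a\in A$ with $\Lambda_a\neq\Lambda$, we have $P_a\notin\Lambda$. Choose a linear form $\lambda$ vanishing on $\Lambda$ but not at $P_a$. By adding $\lambda^2\Pi_a$ times a form of degree $m-1$, we can cancel the $(m-1)$-jet at $P_a$ of the restriction to $\Lambda_a$. This does not change the restrictions to $\Lambda$ or to the other $\Lambda_b$ with $b\in A$. The claim follows.

Let $f\in U$ be general. By the claim, $f$ vanishes identically on no stratum, so $o\in S$. Let $X_0\subset Y_0$ and $X_\Lambda\subset\Lambda$ be the zero schemes of $f$. If $\Lambda$ is a point, then $X_\Lambda$ is empty, and if $\Lambda$ is a line, then $X_\Lambda$ is reduced. For strata of higher dimension, we apply Lemma \ref{lem:generic}, with multiplicity $m$ or $0$. It follows that Frobenius is bijective on all the groups $H^i(X_\Lambda,\OO_{X_\Lambda})$, except when $\Lambda=\Lambda_a$ with $a\in A$ and $i=e-1$. In that case the defect is $\binom{m-1}{e}$.

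Each divisor $f_i=0$ has a Mayer--Vietoris resolution by the structure sheaves of the intersections of its components. Locally, the $\ell_{ij}$ that vanish at a point are part of a coordinate system. So the tensor product of these resolutions is a resolution of $\OO_{Y_0}$ by direct sums of the sheaves $\OO_\Lambda$, in which each stratum occurs once. The form $f$ is a non-zero-divisor on every term. Reducing modulo $f$, we obtain a resolution of $\OO_{X_0}$ by direct sums of the $\OO_{X_\Lambda}$.

Its differentials are signed sums of restriction maps, so they commute with Frobenius. The associated spectral sequence and the additivity of the defect give $\nu(X_0)\leq|A|\binom{m-1}{e}=\delta$.
\end{proof}

Fix $o$ as in Lemma \ref{lem:base}, and set $B=\{\nu\geq\nu(o)\}\subset S$.

\begin{lemma}\label{lem:slice}
For every $P\in\PP^n$, there is a subspace $T_P\subset W$ of dimension $\delta$ with the following properties.
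\begin{enumerate}
\item Its elements have the form $(0,\dots,0,g)$, where $g$ vanishes to order at least two at $P$.
\item The point $o$ is isolated in $B\cap(o+T_P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\in A$, choose linear forms $z_0,\dots,z_e$ on $\PP^n$ which restrict to coordinates on $\Lambda_a$, and such that $z_1,\dots,z_e$ vanish at $P_a$. Let $E_a$ be the span of the monomials of degree $m-1$ in $z_0,\dots,z_e$ that are divisible by $z_1\cdots z_e$. In the coordinates $y_i=z_i/z_0$, it is the space $E_m$ of Section \ref{sec:matrix}. Since $e\geq2$, its elements vanish to order at least two at $P_a$.

Choose a linear form $\lambda_a$ with $\lambda_a(P_a)\neq0$, and with $\lambda_a(P)=0$ if $P\neq P_a$. Let $T_P$ consist of the tuples $(0,\dots,0,g)$ with
\[
g=\sum_{a\in A}\lambda_a^2\,\Pi_a\,g_a,\qquad g_a\in E_a.
\]
These forms have degree $2+s+m-1=d$ and satisfy (1). On $\Lambda_a$ only the term of index $a$ survives. So $g$ determines the $g_a$, and $\dim T_P=\delta$.

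Suppose that (2) fails. Then $B\cap(o+T_P)$ contains an irreducible curve $C$ through $o$. Choose $a$ such that $g_a$ is not identically zero on $C$. For $t\in C$, let $X_t$ be the corresponding complete intersection. The restriction maps
\[
H^{e-1}(X_t,\OO_{X_t})\longrightarrow H^{e-1}(X_t\cap\Lambda_a,\OO_{X_t\cap\Lambda_a})
\]
form a surjection of vector bundles on $C$ that commutes with Frobenius.

By Lemma \ref{lem:purity}(1), the stable ranks of the kernel and of the quotient are, near $o$, at least their values at $o$. Their sum is at most $\sigma(o)$, because $C\subset B$. So the stable rank of the quotient is constant on a neighborhood of $o$ in $C$. But the equation of $X_t\cap\Lambda_a$ in $\Lambda_a\simeq\PP^e$ is $f+\lambda_a^2\Pi_ag_a$. This contradicts Proposition \ref{prop:increase}, applied with $z=\lambda_a^2\Pi_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
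By Lemma \ref{lem:slice}(2), the projection $B\to W/T_P$ is quasi-finite at $o$. Hence $\dim_oB\leq\dim S-\delta$.

Let $\Sigma_P\subset W$ be the set of tuples that vanish at $P$ and have linearly dependent differentials there. It has codimension $c+(n-c+1)=n+1$. By Lemma \ref{lem:slice}(1), it is stable under translation by $T_P$. The projection $B\cap\Sigma_P\to\Sigma_P/T_P$ is quasi-finite at $o$ whenever $o\in\Sigma_P$, and then
\[
\dim_o(B\cap\Sigma_P)\leq\dim S-(n+1)-\delta.
\]

Let $J\subset B\times\PP^n$ be the closed set of pairs $(x,P)$ with $x\in\Sigma_P$. The inequality above bounds the fibers of $J\to\PP^n$ at the points $(o,P)$. So $J$ has dimension at most $\dim S-\delta-1$ at each such point. The projection $J\to B$ is proper, with image $B\cap\Delta$. Therefore
\[
\dim_o(B\cap\Delta)\leq\dim S-\delta-1.
\]
Together with Lemma \ref{lem:base}, this verifies the hypotheses of Lemma \ref{lem:reduction}, which gives the theorem.
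\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asymptotic}]
Let $Y$ be a complete intersection of multidegree $(d_1,\dots,d_{c-1})$, of degree $D=d_1\cdots d_{c-1}$. With $\kappa$ as in Remark \ref{rem:limits}, adjunction gives
\[
p_g=h^0(Y,\OO_Y(d+\kappa))-h^0(Y,\OO_Y(\kappa)).
\]

(1) Take $t_i=d_i$. As $d$ grows, both $p_g$ and $\delta$ equal $Dd^e/e!+O(d^{e-1})$. So $p_g-\delta=O(p_g/d)$, which proves the statement for large $d$. Enlarging $C$ makes it trivial for the remaining values of $d$.

(2) Reorder the degrees so that $d=d_c$ is the largest, and take $t_i=\lceil d_i/(2c)\rceil$. Then $s\leq d/2$. Since $d\geq4(e+1)$, we have $d-s-2\geq e$ and
\[
\delta\geq\frac{D}{(2c)^{c-1}}\cdot\frac{(d/2-e-1)^e}{e!}\geq\frac{D}{(2c)^{c-1}}\cdot\frac{(d/4)^e}{e!}.
\]
The coordinate ring of $Y$ is free of rank $D$ over a polynomial ring in $e+1$ linear forms, with generators in non-negative degrees. As $d+\kappa\leq cd$, this gives
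\[
p_g\leq D\binom{cd+e}{e}\leq D\,\frac{((c+1)d)^e}{e!}.
\]
Finally, $c+1\leq n$ and $(c-1)+e=n$, so $\delta\geq(4n)^{-n}p_g$.
\end{proof}

\section{An example: ample divisors on toric varieties}\label{sec:toric}

\begin{proof}[Proof of Proposition \ref{prop:toric}]
On a smooth projective toric variety, $\OO_Y$ has no higher cohomology and every ample line bundle is very ample. We check (S1) and (S2).

The complement $D$ of the open torus is an anticanonical divisor. By Serre duality, Frobenius on $H^{e-1}(D,\OO_D)$ is dual to the Cartier operator on $H^0(Y,\omega_Y(D))$. In torus coordinates $y_1,\dots,y_e$, this space is spanned by
\[
\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_e}{y_e},
\]
which the Cartier operator fixes. So $D$ is split; this is the usual Frobenius splitting of a toric variety \cite{BK}.

Since $e\geq2$, the divisor $D$ is singular at the fixed points of the torus, which gives (S1). A point outside $D$ has dense orbit under the torus, and the torus preserves the class of $L$. This gives (S2). We conclude by Proposition \ref{prop:criterion}.
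\end{proof}

\end{document}
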